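# MAGIC: Estimating Betweenness Centralities with Matrix Games and Optimal Non-uniform Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling is the standard way to approximate the betweenness centrality of all nodes of a large graph. For additive error $\varepsilon$ and failure probability $\delta$, the bound of Pellegrina and Vandin requires $O(\nu\varepsilon^{-2}\ln(\rho/(\nu\delta)))$ samples, each costing up to one graph traversal. Here $\nu\ge\varepsilon$ bounds the variance of a sample and $\rho$ is the average shortest path length. We introduce MAGIC, which needs
$$O\Big(\frac{\sqrt{\nu L}}{\varepsilon}+L\min\Big\{\frac{\sqrt\nu}{\varepsilon},\ \varepsilon^{-2/3}\Big\}\Big),\qquad L=\ln\frac1{\nu\delta},$$
traversals on every graph. The first term is the square root of the earlier bound, with $\rho$ removed. We prove that the whole expression is optimal, jointly in $\varepsilon$, $\delta$ and $\nu$, among algorithms that choose their traversals non-adaptively. Its first term is necessary even with adaptivity. The guarantee is non-uniform: the error at each node depends on the variance of that node alone. A simpler variant gives an $\eta$-relative approximation of the top-$k$ nodes in the time of $\tilde O(1/(\eta\sqrt{b_k}))$ traversals, where $b_k$ is the $k$-th largest centrality.

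## 1 Introduction

The betweenness centrality $b(v)$ of a node $v$ is the probability that $v$ is internal to a random shortest path between two random nodes. Brandes' algorithm [4] computes it with one traversal from every node of the graph $G=(V,E)$. This is too slow for large networks, and a long line of work replaces the exact computation with sampling [2, 5, 6, 20, 21].

The strongest published sample bounds we know of are those of SILVAN, by Pellegrina and Vandin [19]. They exploit the fact that most nodes have a small centrality, and hence a small variance. From $m$ samples, SILVAN gives non-uniform error bounds whose leading term is $\sqrt{\nu_v/m}$, up to logarithms, for a node of variance $\nu_v$. If all variances are at most $\nu$, then
$$O\Big(\frac{\nu+\varepsilon}{\varepsilon^2}\ln\frac{\rho}{\nu\delta}\Big),\qquad \rho=\sum_v b(v),\tag{1}$$
samples give additive error $\varepsilon$ with probability $1-\delta$ [19, Sect. 4.3.1]. An average of independent samples needs about $\nu/\varepsilon^2$ terms even for one node, so a polynomial improvement requires a different estimator.

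**Our contributions.** We determine how many sampled traversals are needed, as a function of $\varepsilon$, $\delta$ and $\nu$. Our algorithm is MAGIC (*MAtrix Games for estImating Centralities*).

- We give a new way to aggregate samples (Section 4.1). Blocks of random sources and blocks of random targets define a table of unbiased estimates, and we return the value of a zero-sum game played on this table. From $3m$ traversals, MAGIC estimates every node with a leading error term $\sqrt{\nu_v\ln(1/(\nu_v\delta))}/m$ (Theorem 4.4). This is the accuracy of $m^2$ independent samples, including the dependence on $\delta$.

- We replace (1) with the bound in the abstract, and prove a matching lower bound (Section 4.3). When $\varepsilon$ is comparable to the largest centrality, the number of traversals drops from about $1/\varepsilon$ to about $1/\sqrt\varepsilon$.

- We obtain the same quadratic saving, in running time, for relative top-$k$ approximations (Section 4.4). In particular, a node of nearly maximum centrality in a connected sparse unweighted graph can be found in time $\tilde O(|E|\sqrt{|V|})$.

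These comparisons concern worst-case cost. SILVAN draws a sample with a bidirectional search, which on many networks is much cheaper than a full traversal. Its deviation bounds also cover general families of functions, while ours are specific to betweenness.

## 2 Related work

Brandes and Pich [5] sample $O(\varepsilon^{-2}\ln(|V|/\delta))$ sources. Geisberger et al. [10] combine forward and backward searches to improve the accuracy in practice. Riondato and Kornaropoulos [20] sample paths and replace $|V|$ with the vertex diameter. ABRA [21], KADABRA [2] and Bavarian [6] use data-dependent stopping rules. SILVAN [19] adds empirical peeling and the bound (1), which Cruciani and Pellegrina [7] describe as the state of the art and adapt to percolation centrality. All these methods average independent samples.

Our basic estimate is the Boolean sum of two quadrature rules, a classical construction in approximation theory [12]. Its error is the degenerate term of the Hoeffding decomposition [14]. For such terms, both the plain average [11] and the median of means [15, 18] lose a factor $\ln(1/\delta)$. The game reduces this factor to $\sqrt{\ln(1/\delta)}$ in the leading term. Its analysis borrows the empirical process argument of Lugosi and Mendelson [16]. It also uses the fact, exploited by Minsker [17], that a block mean falls on either side of its expectation with constant probability, up to a small shift. Estimating each link of a chain with a robust estimator is an idea of Bartl and Mendelson [1].

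When shortest paths are unique, the relevant VC-dimension or pseudodimension is constant [9, 20, 21]. For directed graphs this rests on the observation that two of any three paths through two given nodes visit them in the same order [9]. Our packing lemma combines this observation with a likelihood-ratio martingale of the kind used for non-homogeneous Markov chains [22].

## 3 Preliminaries

Throughout, $C$ and $c$ are positive absolute constants that may change from line to line. Numbered constants are fixed.

### 3.1 Graphs and Betweenness Centrality

Let $G=(V,E)$ be directed or undirected, with positive edge weights and $n=|V|\ge3$. Write $d(s,t)$ for the distance from $s$ to $t$ and $\sigma_{st}$ for the number of shortest paths, with $\sigma_{ss}=1$. Let $f_v(s,t)$ be the fraction of these paths to which $v$ is internal, or $0$ if there is no path.

The mean of $f_v$ over a uniform pair of distinct nodes is $b(v)$. We denote its variance by $\nu_v$, so that $\nu_v\le\min\{b(v),1/4\}$. The path-sampling estimators of [19, 20] have conditional mean $f_v(s,t)$ given the pair, so their variance is at least $\nu_v$.

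Let $P$ be the uniform distribution on $V\times V$, and write $Pg$ for the mean of $g$. Since $f_v$ vanishes when $v\in\{s,t\}$, we have $\nu_v\ge2b(v)^2/n$. Hence
$$Pf_v=\Big(1-\frac1n\Big)b(v),\qquad \operatorname{Var}_Pf_v=\Big(1-\frac1n\Big)\Big(\nu_v+\frac{b(v)^2}{n}\Big)\in\Big[\frac{\nu_v}2,\frac{3\nu_v}2\Big].\tag{2}$$

A *traversal* returns the acyclic graph of all shortest paths out of, or into, a chosen node. It takes time $T_G=O(n+|E|)$, or $O(|E|+n\log n)$ with weights. We assume unit-cost arithmetic. After a traversal from $s$, Brandes' accumulation [4] computes any weighted sum $\sum_t\omega_tf_v(s,t)$, for all $v$ at once, in linear time.

An *$\varepsilon$-approximation* is a vector $\tilde b$ with $|\tilde b(v)-b(v)|\le\varepsilon$ for all $v$.

### 3.2 Concentration Inequalities

We use the inequalities of Hoeffding, Bernstein and McDiarmid, and the symmetrization and contraction lemmas [3]. We also need the following two results.

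**Theorem 3.1** (Feige [8]). *If $X_1,\dots,X_q$ are independent and non-negative, each with mean $1$, then $\Pr(\sum_iX_i<q+1)\ge1/13$.*

**Theorem 3.2** (Haussler [13]). *There is an absolute $c>0$ with the following property. Let $\alpha>0$, and let $\mathcal H$ be a family of $[0,1]$-valued functions on a finite domain. Suppose that $\mathcal H$ has an $L_1(Q)$-cover of radius $c\alpha$ and size at most $N$ for every distribution $Q$. Then, with probability at least $1-4Ne^{-c\alpha r}$, the averages $\hat{\mathbb E}h$ over $r$ i.i.d. samples satisfy*
$$\hat{\mathbb E}h\le2\,\mathbb Eh+\alpha\quad\text{and}\quad\mathbb Eh\le2\,\hat{\mathbb E}h+\alpha\qquad\text{for all }h\in\mathcal H.$$

## 4 MAGIC: Optimal Estimation of Betweenness Centralities

Section 4.1 presents the estimators, and Section 4.2 combines them into MAGIC. Section 4.3 bounds the number of traversals from above and below. Section 4.4 treats the top-$k$ nodes. Proofs are in the Appendix.

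We fix $\delta\in(0,1)$ and an integer $m\ge C_0\ln(2/\delta)$, where $C_0$ is large enough. We put $\ell=\ln(m/\delta)$.

### 4.1 Non-uniform Bounds via Matrix Games

Let $S$ and $T$ be independent lists, each of $q$ independent uniform nodes. For $g:V\times V\to\mathbb R$ define
$$Z(g;S,T)=\frac1{qn}\sum_{s\in S,\,t\in V}g(s,t)+\frac1{qn}\sum_{s\in V,\,t\in T}g(s,t)-\frac1{q^2}\sum_{s\in S,\,t\in T}g(s,t).$$
Traversals out of $S$ and into $T$ give $Z(f_v;S,T)$ for all $v$. Put
$$w(s,t)=g(s,t)-\mathbb E_{t'}g(s,t')-\mathbb E_{s'}g(s',t)+Pg,$$
where $s'$ and $t'$ are uniform. The function $w$ has mean zero in each argument, and $Pw^2\le\operatorname{Var}_Pg$. We have
$$Z(g;S,T)=Pg-\frac1{q^2}\sum_{s\in S,\,t\in T}w(s,t),\qquad \mathbb E\,(Z-Pg)^2\le\frac{\operatorname{Var}_Pg}{q^2},\tag{3}$$
because the $q^2$ terms of the sum are uncorrelated.

To obtain high confidence, draw $m$ sources and $m$ targets, independently and uniformly. For $J\le m$, form disjoint source blocks $S_1,\dots,S_J$ and target blocks $T_1,\dots,T_J$ of size $q=\lfloor m/J\rfloor$. Let $Z_{aa'}=Z(g;S_a,T_{a'})$.

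Our first estimator is $\mathsf{med}_J(g)$, the median of $Z_{11},\dots,Z_{JJ}$. By (3) and the inequalities of Chebyshev and Hoeffding,
$$\Pr\Big(|\mathsf{med}_J(g)-Pg|>\frac{4J\sqrt{\operatorname{Var}_Pg}}{m}\Big)\le e^{-J/8}.\tag{4}$$

The factor $J$ in (4) has a simple cause. If $w$ has rank one, the error in (3) is a product of two sample means, and such a product has exponential tails. However, either factor could be cancelled by reweighting its blocks. We do not know the right weights, so we let two players choose them in opposition.

For $J$ a multiple of $26$, let $\Lambda$ be the set of probability vectors in $\mathbb R^J$ with entries at most $26/J$. Define
$$\mathsf{val}_J(g)=\max_{\lambda\in\Lambda}\ \min_{\kappa\in\Lambda}\ \sum_{a,a'}\lambda_a\kappa_{a'}Z_{aa'}.$$
This value is computed by a linear program.

**Theorem 4.1.** *Let $g:V\times V\to[0,1]$. With probability at least $1-8e^{-J/1352}$,*
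$$|\mathsf{val}_J(g)-Pg|\le C\bigg(\frac{\sqrt{J\operatorname{Var}_Pg}}{m}+\Big(\frac{J+\ln m}{m}\Big)^{3/2}\bigg).$$

To pass from one function to all nodes we use a structural fact about shortest paths.

**Lemma 4.2.** *Let $Q$ be any distribution on $V\times V$ and let $0<\xi\le1/2$. If the functions $f_u$, $u\in U$, are pairwise more than $\xi$ apart in $L_2(Q)$, then $|U|\le\xi^{-C}$.*

Let $\mathcal D$ consist of all functions $f_v$ and all differences $f_u-f_v$. Put $J_*=\lceil C_1\ell\rceil$, with $C_1$ large enough.

**Proposition 4.3.** *With probability at least $1-\delta/4$, every $g\in\mathcal D$ satisfies*
$$|\mathsf{med}_{J_*}(g)-Pg|\le\frac{C\ell}{m}\Big(\sqrt{\operatorname{Var}_Pg}+\frac1m\Big).$$

### 4.2 MAGIC

As in the empirical peeling of [19], an independent pilot sample organizes the nodes. Nodes of small variance are handled by the median. For any other node, we play the game on a nearby representative and correct the result with medians of successively smaller differences. The constants $C_2$ and $C_3$ below are large enough, and $C_0$ is chosen after them.

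**Algorithm 1: MAGIC$(G,m,\delta)$.**

1. Draw $m$ sources, $m$ targets and $m$ pilot pairs, all independent and uniform. Run a traversal out of each source, into each target, and out of the first node of each pilot pair. Let $Q$ be the empirical distribution of the pilot pairs.

2. Set $\tau=\sqrt{C_2\ell/m}$ and $j^*=\lceil\log_2(1/\tau)\rceil$. For $1\le j\le j^*$:
   - choose a maximal set $N_j$ of nodes whose functions are pairwise more than $2^{-j}$ apart in $L_2(Q)$;
   - for each $v$, choose $v_j\in N_j$ with $\|f_v-f_{v_j}\|_{L_2(Q)}\le2^{-j}$;
   - set $J_j=26\lceil C_3(j+\ln(1/\delta))\rceil$.

3. For each $v$, let $\tilde\nu_v=\operatorname{Var}_Qf_v$. If $\tilde\nu_v\le4\tau^2$, set $\tilde\mu(v)=\mathsf{med}_{J_*}(f_v)$. Otherwise let $j=\min\{j^*,\lceil\log_2(1/(\delta\tilde\nu_v))\rceil\}$ and set
$$\tilde\mu(v)=\mathsf{val}_{J_j}(f_{v_j})+\sum_{i=j+1}^{j^*}\mathsf{med}_{J_i}(f_{v_i}-f_{v_{i-1}})+\mathsf{med}_{J_*}(f_v-f_{v_{j^*}}).\tag{5}$$

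4. Return $\tilde b(v)=\frac n{n-1}\tilde\mu(v)$ for every $v$.

MAGIC makes $3m$ traversals, and its remaining work is polynomial in $m$ per node. The following is our main result.

**Theorem 4.4.** *Let $\bar\nu_v=\max\{\nu_v,m^{-2}\}$ and $L_v=\ln(1/(\bar\nu_v\delta))$. On every graph, with probability at least $1-\delta$, the output of MAGIC satisfies*
$$|\tilde b(v)-b(v)|\le C\bigg(\frac{\sqrt{\bar\nu_vL_v}}{m}+\frac{L_v}{m}\sqrt{\min\Big\{\bar\nu_v,\frac{L_v}{m}\Big\}}\bigg)\qquad\text{for all }v\in V.$$

In comparison, the empirical peeling bound of [19, Sect. 4.1] is at least $\sqrt{2\nu_v\ln(4/\delta)/m}$ at node $v$, whatever partition is used.

### 4.3 Bounds to the Number of Traversals

For $0<\varepsilon\le\nu\le1/4$, put $L=\ln(1/(\nu\delta))$ and
$$m^\star(\varepsilon,\delta,\nu)=\frac{\sqrt{\nu L}}{\varepsilon}+L\min\Big\{\frac{\sqrt\nu}{\varepsilon},\ \varepsilon^{-2/3}\Big\}.$$

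#### 4.3.1 Absolute Approximation

**Theorem 4.5.** *Suppose that $\max_v\nu_v\le\nu$. For $m=\lceil Cm^\star(\varepsilon,\delta,\nu)\rceil$, MAGIC returns an $\varepsilon$-approximation with probability at least $1-\delta$.*

If the variances are smaller than $\varepsilon$, one takes $\nu=\varepsilon$. This corresponds to the factor $\nu+\varepsilon$ in (1). The bound has three regimes.

| Range of $\nu$ | Order of $m^\star$ |
|---|---|
| $\varepsilon\le\nu\le\varepsilon^{2/3}$ | $L\sqrt\nu/\varepsilon$ |
| $\varepsilon^{2/3}\le\nu\le L\varepsilon^{2/3}$ | $L\varepsilon^{-2/3}$ |
| $\nu\ge L\varepsilon^{2/3}$ | $\sqrt{\nu L}/\varepsilon$ |

#### 4.3.2 Lower Bounds

Consider randomized algorithms that know $V$ and learn about $E$ only through traversals. Such an algorithm is *non-adaptive* if it chooses its traversals before seeing their results. MAGIC is non-adaptive, as is any estimator based on a fixed number of uniform samples.

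**Theorem 4.6.** *There is an absolute $c_0>0$ such that the following holds for $\nu\le1/4$, $\varepsilon\le c_0\nu$ and $\delta\le c_0$. Suppose that an algorithm makes at most $m$ traversals, and returns an $\varepsilon$-approximation with probability at least $1-\delta$ on every unweighted directed graph with $\max_vb(v)\le\nu$. Then:*

*(a) $m\ge c\sqrt{\nu L}/\varepsilon$;*

*(b) if the algorithm is non-adaptive, $m\ge c\,m^\star(\varepsilon,\delta,\nu)$.*

These graphs satisfy the hypothesis of Theorem 4.5, since $\nu_v\le b(v)$. So all three regimes are tight for non-adaptive algorithms, and the third is tight for adaptive ones as well.

### 4.4 Top-$k$ Approximation

If we accept a logarithmic loss in accuracy, the post-processing becomes negligible. Let $\check b(v)=\max\{0,\frac n{n-1}\mathsf{med}_{J_*}(f_v)\}$.

**Proposition 4.7.** *The vector $\check b$ is computed in total time $O(mT_G)$. There is an absolute $C_4$ such that, with probability at least $1-\delta$,*
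$$\Big|\sqrt{\check b(v)}-\sqrt{b(v)}\Big|\le\frac{C_4\ln(m/\delta)}{m}\qquad\text{for all }v\in V.$$

These confidence intervals involve no unknown quantity, so they support progressive sampling. Let $b_k>0$ be the $k$-th largest centrality and let $\eta\in(0,1)$. Following [19, Sect. 4.4], an *$\eta$-relative top-$k$ approximation* is a set of nodes, with estimates, that satisfies three conditions:

- it contains the $k$ most central nodes;
- the estimate of each reported node $v$ is within $\eta b(v)$ of $b(v)$;
- each reported node has $b(v)\ge b_k\big(\frac{1-\eta}{1+\eta}\big)^2$.

The algorithm MAGIC-TopK tries the powers of two $m$ with $m\ge C_0\ln(2m/\delta)$, in increasing order. For each, it computes $\check b$ with confidence parameter $\delta/m$. It sets $e_m=C_4\ln(m^2/\delta)/m$ and lets $x$ be the $k$-th largest value of $\sqrt{\check b}$. As soon as $e_m\le\eta x/10$, it reports the nodes with $\sqrt{\check b(v)}\ge x-2e_m$.

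**Theorem 4.8.** *With probability at least $1-\delta$, MAGIC-TopK returns an $\eta$-relative top-$k$ approximation in time*
$$O\Big(\frac{T_G}{\eta\sqrt{b_k}}\,\ln\frac{2}{\eta\delta b_k}\Big).$$

The intervals of SILVAN need $\Omega(1/(\eta^2b_k))$ samples for this task whenever the $k$-th node has variance of order $b_k$.

Suppose that $G$ is unweighted and strongly connected, and that at most half of its ordered pairs are adjacent. Then $\rho\ge1/2$, so $b_1\ge1/(2n)$. For $k=1$, Theorem 4.8 gives time $O(|E|\sqrt n\,\eta^{-1}\ln(n/(\eta\delta)))$.

## 5 Conclusions

We determined, up to a constant factor, the number of non-adaptive traversals needed to approximate all betweenness centralities under a variance bound. The optimal estimator has non-uniform guarantees and improves the bounds of SILVAN quadratically, up to a logarithmic factor.

Some questions remain. When $\nu<L\varepsilon^{2/3}$, our bounds for adaptive algorithms differ by a factor of up to $\sqrt L$. We do not know whether the exact guarantee of Theorem 4.4 can be reached in total time $O(mT_G)$. Our lower bounds count traversals and are not lower bounds on running time. Finally, we have not optimized the constants or evaluated the algorithms experimentally.

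## A Appendix

### A.1 Proofs of Section 4.1

**Proof of Theorem 4.1.** Let $w$ be as in (3) and put $\varsigma^2=Pw^2\le\operatorname{Var}_Pg$. We have $|w|\le2$ and $Jq\ge m/2$. We may assume $\varsigma>0$, since otherwise every entry of the table equals $Pg$. The vertices of $\Lambda$ are the uniform vectors on $J/26$ indices, and there are at most $2^J$ of them.

Work in $L_2(V)$ with the uniform measure. Define
$$y_a(t)=\frac1q\sum_{s\in S_a}w(s,t),\qquad y_\lambda=\sum_a\lambda_ay_a.$$
The vectors $y_a$ are i.i.d. and centered, with $\mathbb E\|y_a\|^2=\varsigma^2/q$. Each has average zero over $t$.

*Step 1: some $y_\lambda$ is short.* Fix $\theta$ with $\|\theta\|\le1$. Then $\langle\theta,y_a\rangle$ is the average of $q$ independent centered variables $x_i\in[-2,2]$. Theorem 3.1, applied to $1+x_i/2$, gives $\Pr(\langle\theta,y_a\rangle\le2/q)\ge1/13$.

Put $\Delta=104\varsigma/\sqrt{Jq}$. Let $\phi$ equal $1$ up to $2/q$, equal $0$ from $2/q+\Delta$ on, and be linear in between. Symmetrization and contraction give
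$$\mathbb E\sup_{\|\theta\|\le1}\frac1J\sum_a\big(\mathbb E\phi(\langle\theta,y_a\rangle)-\phi(\langle\theta,y_a\rangle)\big)\le\frac{2}{\Delta J}\sqrt{\frac{J\varsigma^2}{q}}=\frac1{52}.$$
By McDiarmid's inequality, the supremum is at most $1/26$ except with probability $e^{-J/1352}$. In that case, for every $\theta$, at least $J/26$ indices satisfy $\langle\theta,y_a\rangle\le2/q+\Delta$. The minimax theorem then yields
$$\min_{\lambda\in\Lambda}\|y_\lambda\|=\max_{\|\theta\|\le1}\min_{\lambda\in\Lambda}\langle\theta,y_\lambda\rangle\le\frac2q+\Delta\le C\Big(\frac Jm+\frac{\varsigma}{\sqrt m}\Big).\tag{6}$$
Fix a minimizer $\lambda$. It depends on the sources only.

*Step 2: $y_\lambda$ is small at almost every point.* For a fixed $t$ and a vertex $\lambda'$ of $\Lambda$, the value $y_{\lambda'}(t)$ is an average of $Jq/26$ independent centered variables in $[-2,2]$. Take $M=C\sqrt{(J+\ln m)/m}$ with $C$ large. Hoeffding's inequality and a union bound over the vertices give
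$$\Pr\Big(\max_{\lambda'\in\Lambda}|y_{\lambda'}(t)|>M\Big)\le e^{-2J}m^{-2}.$$
By Markov's inequality, except with probability $e^{-J}$, the fraction of nodes $t$ with $|y_\lambda(t)|>M$ is at most $e^{-J}m^{-2}$.

*Step 3: $\lambda$ is a good strategy.* Condition on sources for which Steps 1 and 2 succeed. Let $y=y_\lambda\mathbf 1\{|y_\lambda|\le M\}$. Its average over $V$ is at most $2m^{-2}$ in absolute value. Except with probability $e^{-J}$, it agrees with $y_\lambda$ on all sampled targets.

Apply Bernstein's inequality to $y$ for each vertex $\kappa$ of $\Lambda$. Except with further probability $e^{-J}$, every $\kappa\in\Lambda$ satisfies
$$Pg-\sum_{a,a'}\lambda_a\kappa_{a'}Z_{aa'}=\sum_{a'}\frac{\kappa_{a'}}q\sum_{t\in T_{a'}}y_\lambda(t)\le\frac2{m^2}+C\Big(\|y_\lambda\|\sqrt{\frac Jm}+\frac{MJ}{m}\Big).$$
By (6), the right side is at most the bound in the statement. This bounds $Pg-\mathsf{val}_J(g)$.

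Now exchange the roles of sources and targets, and replace $w$ with $-w$. The same argument gives one $\kappa$ for which $\sum\lambda_a\kappa_{a'}Z_{aa'}-Pg$ obeys that bound for every $\lambda\in\Lambda$. This bounds $\mathsf{val}_J(g)-Pg$. The total failure probability is at most $2(e^{-J/1352}+3e^{-J})$. ∎

For Lemma 4.2 we first treat finitely many pairs.

**Lemma A.1.** *Let $x_1,\dots,x_r\in V\times V$ and $0<\xi\le1/2$. If any two nodes $u\ne v$ of $U$ satisfy $\max_i|f_u(x_i)-f_v(x_i)|>\xi$, then $|U|\le(r/\xi)^C$.*

**Proof.** Discard the pairs that have equal endpoints or no connecting path. Remove from $U$ the at most $2r$ endpoints. Let $\pi_i$ be independent uniform shortest paths for the pairs $x_i$, so that $f_u(x_i)=\Pr(u\in\pi_i)$ for $u\in U$. Put $H(u)=\{i:f_u(x_i)\ge\xi\}$. At most one node of $U$ has $H(u)=\emptyset$, and we remove it too. Let $\theta=\xi^6/2$.

*Step 1: each node has at most two leading indices.* Fix three distinct indices, and consider the nodes $u\in U$ for which all three lie in $H(u)$. The event $E_u$ that $u$ is on all three paths has probability at least $\xi^3$. Choose a maximal set of these nodes such that $\Pr(E_z\cap E_{z'})\le\theta$ for any two distinct members. Call its members *pivots*.

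Suppose there are $p$ of them, and let $X$ count the events $E_z$ that occur. Then $\mathbb EX\ge p\xi^3$ and
$$(\mathbb EX)^2\le\mathbb EX^2\le\mathbb EX+p^2\theta\le\mathbb EX+\tfrac12(\mathbb EX)^2.$$
So $p\le2\xi^{-3}$. Over all triples there are at most $2r^3\xi^{-3}$ pivots.

The order in which $\pi_i$ can visit two given nodes is determined by their distances from its source. Say that $i,j\in H(u)$ are *linked at $u$* if there is a pivot $z$ such that each of $\pi_i$ and $\pi_j$ contains both $u$ and $z$ with probability at least $\theta$, in the same order. We allow $z=u$.

By maximality, for any three indices in $H(u)$ there is a pivot $z$ with $\Pr(E_u\cap E_z)>\theta$. Two of the three paths use the same order, so two of the indices are linked. A maximal set of pairwise unlinked indices in $H(u)$ therefore has one or two members. Fix such a set and call its members the *leaders* of $u$. Every other index in $H(u)$ is linked at $u$ to a leader.

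*Step 2: two supermartingales.* Fix $x_i=(s,t)$, $x_j=(s',t')$ and a pivot $z$ with $f_z(x_i),f_z(x_j)\ge\theta$. For $u$ on a shortest path from $s$ to $t$, let $D(u)=d(u,t')-d(u,t)$ and
$$B(u)=\begin{cases}\infty&\text{if }D(u)<D(z),\\[2pt] \dfrac{\sigma_{ut'}/\sigma_{ut}}{\sigma_{zt'}/\sigma_{zt}}&\text{if }D(u)=D(z),\\[6pt] 0&\text{if }D(u)>D(z).\end{cases}$$
Define $A(u)$ in the same way from $d(s',u)-d(s,u)$ and $\sigma_{s'u}/\sigma_{su}$.

If $A(u)$ and $B(u)$ are positive and finite, then $d(s',u)+d(u,t')=d(s',t')$. For such $u\in U$, the formula $f_u(s,t)=\sigma_{su}\sigma_{ut}/\sigma_{st}$ applies to both pairs and gives
$$f_u(x_j)=\frac{f_z(x_j)}{f_z(x_i)}\,f_u(x_i)\,A(u)\,B(u).\tag{7}$$

Suppose that $z$ witnesses a link between $i$ and $j$ at $u$, with $u$ visited first. Then both distance differences agree at $u$ and $z$, and
$$A(u)=\frac{\Pr(u\in\pi_j\mid z\in\pi_j)}{\Pr(u\in\pi_i\mid z\in\pi_i)},\qquad B(u)=\frac{\Pr(z\in\pi_i\mid u\in\pi_i)}{\Pr(z\in\pi_j\mid u\in\pi_j)}.$$
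All four probabilities lie in $[\theta,1]$. The other order follows by reversing the graph. Thus a link implies
$$A(u),B(u)\in[\theta,1/\theta].\tag{8}$$

The path $\pi_i$ is a Markov chain. It moves from $u$ to a successor $u'$ on a shortest path to $t$ with probability $\sigma_{u't}/\sigma_{ut}$. By the triangle inequality, $D$ never decreases along it. If $D(u')=D(u)<\infty$, then $u'$ is also a successor of $u$ on a shortest path to $t'$. The sum of $\sigma_{u't'}$ over these $u'$ is therefore at most $\sigma_{ut'}$.

It follows that $\min\{B,K\}$, with $K=2/\theta$, is a supermartingale along $\pi_i$. In the same way, $\min\{A,K\}$ is a supermartingale along the reversed path.

*Step 3: counting.* Put $\zeta=\xi\theta^3/12$. Start a new piece of the path whenever $Y=K-\min\{B,K\}$ has moved by at least $\zeta$ since the start of the current piece. Since $Y$ is a submartingale with values in $[0,K]$, the expected increase of $Y^2$ between two stopping times is at least the expected squared increment. The expected number of cuts is thus at most $K^2/\zeta^2$.

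Do the same for $A$, and overlay the cuts for all $j$ and $z$. This divides $\pi_i$ into *segments*, whose expected number is at most $R=(r/\xi)^C$. On a segment, each truncated ratio varies by at most $2\zeta$.

Classify the nodes of $U$ by their leaders $i,i'$, with $i=i'$ if there is only one, and by $\lfloor f_u(x_i)/\zeta\rfloor$ and $\lfloor f_u(x_{i'})/\zeta\rfloor$. There are at most $(r/\xi)^C$ classes. Fix a class $U'$, and draw independent uniform shortest paths $\pi$ for $x_i$ and $\pi'$ for $x_{i'}$.

Suppose that $u,v\in U'$ share a segment of $\pi$ and a segment of $\pi'$. Let $j\in H(u)$ be a non-leader. It is linked at $u$ to a leader, so (8) holds for the corresponding $A$ and $B$. Then $A(v)$ and $B(v)$ lie in $(0,K)$ and are within $2\zeta$ of $A(u)$ and $B(u)$. By (7),
$$|f_u(x_j)-f_v(x_j)|\le\theta^{-1}(\zeta K^2+4\zeta K)\le\xi.$$
The same bound holds for the leaders by the definition of the class, and for $j\in H(v)$ by symmetry. For every other $j$, both values are below $\xi$. Hence $u=v$.

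Each pair of segments thus has at most one node of $U'$ in common. Each node of $U'$ lies on both paths with probability at least $\xi^2$. Taking expectations gives $\xi^2|U'|\le R^2$, and summing over the classes proves the lemma. ∎

**Proof of Lemma 4.2.** Let $N=|U|\ge2$. For distinct $u,v\in U$ we have $Q(|f_u-f_v|>\xi/2)\ge3\xi^2/4$. Draw $r=\lceil3\xi^{-2}\ln N\rceil$ pairs from $Q$. By a union bound, with positive probability any two of the functions differ by more than $\xi/2$ on some drawn pair. Lemma A.1 gives $N\le(2r/\xi)^C$. Since $r$ is logarithmic in $N$, this implies $N\le\xi^{-C}$ for a larger $C$. ∎

**Proof of Proposition 4.3.** Let $q=\lfloor m/J_*\rfloor$. For $g\in\mathcal D$ define
$$r_g=\frac{16}{q}\Big(\sqrt{\operatorname{Var}_Pg}+\frac1m\Big),\qquad h_g(S,T)=\min\Big\{1,\frac{|Z(g;S,T)-Pg|}{r_g}\Big\}.$$
By (3), $\mathbb Eh_g\le1/16$.

Take any distribution of $(S,T)$. Let $Q$ be the law of a pair obtained by drawing $(S,T)$, choosing one of $S\times V$, $V\times T$, $S\times T$ and $V\times V$ at random, and taking a uniform element. Since $r_g\ge m^{-2}$,
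$$\mathbb E|h_g-h_{g'}|\le Cm^2\|g-g'\|_{L_2(Q)}.$$
A maximal separated set is a cover. So by Lemma 4.2, the family $\{h_g\}$ has $L_1$-covers of any fixed radius and of size $m^C$.

Apply Theorem 3.2 with $\alpha=1/4$ to the $J_*$ independent pairs $(S_a,T_a)$. If $C_1$ is large, then with probability at least $1-\delta/4$ every $h_g$ has average at most $3/8$. Fewer than half of the diagonal entries then have error at least $r_g$, so the median has error at most $r_g$. ∎

### A.2 Proofs of Section 4.2

We start with an elementary inequality. For every $\nu\in(0,1/4]$, with $L=\ln(1/(\nu\delta))$,
$$(\ell/m)^{3/2}\le C\big(\sqrt\nu/m+(L/m)^{3/2}\big).\tag{9}$$
Indeed, if $\ln m\le2L$ then $\ell\le3L$. Otherwise $\nu\ge m^{-1/2}$ and $\ell\le2\ln m$, so the left side is at most $Cm^{-5/4}\le C\sqrt\nu/m$.

**Proof of Theorem 4.4.** By (2), it suffices to bound $|\tilde\mu(v)-Pf_v|$. The choice of $C_0$ ensures that $\tau<1$ and that all block counts are at most $C\ell\le m$.

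*The pilot sample.* Apply Theorem 3.2 with $\alpha=\tau^2$ to the functions $(f_v-h)^2$, where $h$ is some $f_u$ or a constant in $[0,1]$. Lemma 4.2 provides covers of size $m^C$. If $C_2$ is large, then with probability at least $1-\delta/4$, each of $\|f_v-h\|^2_{L_2(P)}$ and $\|f_v-h\|^2_{L_2(Q)}$ is at most twice the other plus $\tau^2$. Minimizing over constants $h$, and taking $h=f_{v_j}$, gives
$$\operatorname{Var}_Pf_v\le2\tilde\nu_v+\tau^2,\qquad\tilde\nu_v\le2\operatorname{Var}_Pf_v+\tau^2,\qquad\|f_v-f_{v_j}\|_{L_2(P)}\le3\cdot2^{-j}.\tag{10}$$
Condition on such a pilot sample.

*The main sample.* By Lemma 4.2, $|N_j|\le2^{Cj}$. At level $j$, with $J=J_j$, apply Theorem 4.1 to each $f_u$ with $u\in N_j$. For $j\ge2$, also apply (4) to each $f_u-f_{u'}$ with $u\in N_j$ and $u'\in N_{j-1}$. If $C_3$ is large, the failure probability at level $j$ is at most $2^{-j-1}\delta$.

With probability at least $1-\delta$, all these bounds hold together with (10) and Proposition 4.3. Assume this and fix $v$.

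*Case $\tilde\nu_v\le4\tau^2$.* By (2) and (10), $\bar\nu_v\le C\ell/m$. Hence $\ell\le L_v+\ln(C\ell)$, which gives $\ell\le CL_v$. Proposition 4.3 bounds the error by $CL_v\sqrt{\bar\nu_v}/m$. As $\bar\nu_v\le CL_v/m$, this is within the second term of the claim.

*Case $\tilde\nu_v>4\tau^2$.* By (2) and (10), $\bar\nu_v$ and $\tilde\nu_v$ agree up to a constant factor. The level $j$ in (5) therefore satisfies $J_j\le CL_v$ and $2^{-j}\le C\sqrt{\bar\nu_v}$. The $P$-means of the functions in (5) add up to $Pf_v$, so we bound its three parts separately.

- By (10), $\operatorname{Var}_Pf_{v_j}\le C\bar\nu_v$. The first part has error at most $C\sqrt{\bar\nu_vL_v}/m+C(\ell/m)^{3/2}$.

- If the middle sum is not empty, then $2^{-j}\le\delta\tilde\nu_v$. By (4) and (10), its error is at most
$$\frac Cm\sum_{i>j}2^{-i}J_i\le\frac{C\delta\bar\nu_vL_v}{m}\le\frac{C\sqrt{\bar\nu_v}}{m}.$$

- By Proposition 4.3 and (10), the last part has error at most $C\tau\ell/m\le C(\ell/m)^{3/2}$.

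By (9) with $\nu=\bar\nu_v$, the total is at most $C\sqrt{\bar\nu_vL_v}/m+C(L_v/m)^{3/2}$. Finally, $L_v\le2\ell$, so in this case $L_v/m\le C\bar\nu_v$. The claim follows. ∎

### A.3 Proofs of Section 4.3

**Proof of Theorem 4.5.** Since $\nu\ge\varepsilon$, we have $m^\star\ge L/\sqrt\varepsilon$. So $m\ge C_0\ln(2/\delta)$ and $m^{-2}\le\nu$, which gives $\bar\nu_v\le\nu$.

From $L_v=L+\ln(\nu/\bar\nu_v)$ and $L\ge1$ we get $\bar\nu_vL_v\le C\nu L$ and $\bar\nu_vL_v^2\le C\nu L^2$. Using also $L_v\le2\ell$ and (9), Theorem 4.4 bounds every error by
$$C\Big(\frac{\sqrt{\nu L}}{m}+\min\Big\{\frac{L\sqrt\nu}{m},\Big(\frac Lm\Big)^{3/2}\Big\}\Big).$$
This is at most $\varepsilon$ when $m$ is a large enough constant multiple of $m^\star$. ∎

**Proof of Theorem 4.6.** Both parts use graphs of one form. There is a set $\mathsf S$ of $N$ sources, a set $\mathsf T$ of $N$ targets, and at most $N$ hubs. The set $\mathsf S\times\mathsf T$ is partitioned into fixed rectangles $A_v\times B_v$, one per hub $v$. There are arcs from all of $A_v$ to $v$, and from $v$ to all of $B_v$. Some pairs $(s,t)$ are declared *open*, and every other pair in $\mathsf S\times\mathsf T$ receives an arc $s\to t$.

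For a hub $v$, the function $f_v$ is the indicator of the open pairs in its rectangle. All other nodes have centrality zero. A traversal reveals at most one row or one column of the matrix of open pairs. We choose this matrix at random, so we may take the algorithm to be deterministic.

*(a)* Put $a=\lceil\nu^{-1/2}\rceil$ and $q=\lfloor c_1\nu\sqrt L/\varepsilon\rfloor$. Here $c_1$ is small, and $c_0$ is small compared with $c_1$. Split each of $\mathsf S$ and $\mathsf T$ into $aq$ equal classes, and call a product of two classes a *cell*. Use $a^2$ hubs, each owning $q\times q$ cells. Open each cell independently with probability $1/2$. Then $b(v)\le\nu$ always, and each open cell adds at least $\nu/(36q^2)$ to the centrality of its hub.

Suppose that $m\le aq/4$. At most a quarter of the cells are read, so at least half of the hubs have $q^2/2$ or more unread cells. Given all answers, the unread cells are independent fair bits. To estimate such a hub within $\varepsilon$, the algorithm must predict the sum of its unread bits to within
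$$x=36\varepsilon q^2/\nu\le36c_1q\sqrt L.$$

By the standard lower bound on binomial tails, a sum of $D$ fair bits exceeds $D/2+x$ with probability at least $ce^{-Cx^2/D}$ when $0\le x\le D/8$. The same holds for the lower tail. Here $D\ge q^2/2$, and $x\le q^2/16$ because $\varepsilon\le c_0\nu$. For $c_1$ small, each of these hubs therefore fails with probability at least $ce^{-L/2}=c\sqrt{\nu\delta}$.

The failures are conditionally independent, and there are at least $1/(2\nu)$ such hubs. So some hub fails with probability at least $1-e^{-c\sqrt\delta}$, which exceeds $\delta$ for $\delta\le c_0$. Hence $m>aq/4\ge c\sqrt{\nu L}/\varepsilon$.

*(b)* Put $\nu'=\min\{\nu,\varepsilon^{2/3}\}$. In view of (a), it suffices to show that $m\ge cL\sqrt{\nu'}/\varepsilon$. Define
$$\alpha=\frac{4\varepsilon}{\sqrt{\nu'}},\qquad\beta=\frac{\nu'}{\alpha},\qquad\gamma=\frac{8\varepsilon}{\nu'},\qquad M=\lceil\nu^{-1/2}\rceil.$$
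Then $\beta\le1/4$ and $\beta\gamma^2=4\alpha$. For $c_0$ small we also have $\gamma\le1/2$ and $\alpha M\le1/2$.

Use $M$ hubs, with $B_v=\mathsf T$ and with sets $A_v$ that split $\mathsf S$ evenly. Make the following independent choices.

- Each source is *active* with probability $\alpha M$.
- Each hub $v$ has a uniform sign $\omega_v\in\{-1,1\}$.
- Given the signs, each target is *marked for $v$* with probability $\beta(1+\omega_v\gamma)$.

A pair in $A_v\times\mathsf T$ is open if its source is active and its target is marked for $v$. As $N\to\infty$, the value $b(v)$ converges in probability to $\nu'/4+2\varepsilon\omega_v<\nu$. The algorithm thus determines all signs with probability at least $1-\delta-o(1)$.

Its traversals are fixed in advance. At least $M/2$ of the sets $A_v$ contain at most $2m/M$ traversed sources. For such a hub, none of these sources is active with probability at least $(1-\alpha M)^{2m/M}\ge e^{-4\alpha m}$.

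On that event, the only information on $\omega_v$ lies in the marks of at most $m$ targets. The two possible laws of these marks have Kullback–Leibler divergence at most $Cm\beta\gamma^2\le C\alpha m$. By the Bretagnolle–Huber inequality, a test between two equally likely laws with divergence $d$ errs with probability at least $e^{-d}/4$. So the best guess of $\omega_v$ is wrong with probability at least $e^{-C\alpha m}/4$.

The signs and observations of different hubs are independent. Hence all guesses are right with probability at most $\exp(-Me^{-C\alpha m}/8)$. If $C\alpha m\le L/2$, this is at most $e^{-\sqrt\delta/8}$, which is below $1-2\delta$ for $\delta\le c_0$. That is a contradiction for large $N$. Therefore $m\ge cL/\alpha$, as required. ∎

### A.4 Proofs of Section 4.4

**Proof of Proposition 4.7.** Only the diagonal entries $Z_{aa}$ are needed. A source in $S_a$ requires one traversal and two accumulations, one over $V$ and one over $T_a$. A target requires one traversal and one accumulation. The medians take time $O(nJ_*)$. The total is $O(mT_G)$.

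By Proposition 4.3, (2) and $\nu_v\le b(v)$,
$$|\check b(v)-b(v)|\le\frac{C\ell}m\Big(\sqrt{b(v)}+\frac1m\Big).$$
If $\sqrt{b(v)}\ge\ell/m$, dividing by $\sqrt{b(v)}$ proves the claim. Otherwise both $b(v)$ and $\check b(v)$ are at most $C\ell^2/m^2$, and the claim holds again. ∎

**Proof of Theorem 4.8.** The failure probabilities $\delta/m$ sum to at most $\delta$. Assume that the bound of Proposition 4.7 holds in every round. Then $|x-\sqrt{b_k}|\le e_m$.

Each of the top $k$ nodes has $\sqrt{\check b(v)}\ge\sqrt{b_k}-e_m\ge x-2e_m$, so it is reported. Each reported node has $\sqrt{b(v)}\ge x-3e_m\ge0.7x$. Thus $e_m\le\eta\sqrt{b(v)}/7$, which gives $|\check b(v)-b(v)|\le\eta b(v)$. Moreover,
$$\sqrt{\frac{b(v)}{b_k}}\ge\frac{x-3e_m}{x+e_m}\ge\frac{1-\eta}{1+\eta}.$$

The algorithm stops at the latest when $e_m\le\eta\sqrt{b_k}/11$. This happens for some $m=O\big(\eta^{-1}b_k^{-1/2}\ln(2/(\eta\delta b_k))\big)$. The costs of the rounds form a geometric series, which gives the stated running time. ∎
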